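\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A sharp Widder theorem with fractional time-diffusion]{A sharp Widder theorem for porous medium equations\\ with fractional time-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35K65, 35A02, 26A33, 60G51.}
\keywords{Caputo derivative, porous medium equation, nonnegative solutions, uniqueness, optimal initial data, L\'evy operators.}

\begin{abstract}
We prove that the nonnegative solutions of $\partial_t^\alpha u=\Delta u^m$ in $\R^n$, with $\alpha\in(0,1)$ and $m>1$, are determined by their initial data if and only if $m<1/(1-\alpha)$. No regularity or growth is assumed. From the critical exponent on, a nontrivial continuous solution starts from the zero datum. The uniqueness result holds for every symmetric L\'evy operator with bounded heat kernel, local or nonlocal. For all these operators and all $m>1$, we also characterize the admissible initial measures, determine the life span up to a constant factor, and identify the data which give the decay rate $t^{-\alpha/m}$.
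\end{abstract}

\maketitle

\section{Introduction}

\subsection{General time-fractional porous medium equations}
This paper deals with the nonnegative solutions of
\begin{equation}\label{EQ}
\partial_t^\alpha u+\LL u^m=0\quad\mbox{in }\R^n\times(0,T),\qquad u(\cdot,0)=\mu .
\end{equation}
Here $m>1$, $\partial_t^\alpha$ is the Caputo derivative, $\LL$ is a local or nonlocal diffusion operator and $\mu$ is a nonnegative Radon measure. We ask which measures produce a solution, whether they produce only one, and when it decays, without prescribing any behavior at infinity.

For $\alpha=1$ and $\LL=-\Delta$, existence and uniqueness are settled by a classical theory, which extends Widder's theorem on the heat equation~\cite{W}. By the results of Aronson and Caffarelli~\cite{AC} and of B\'enilan, Crandall and Pierre~\cite{BCP}, the admissible data are those with $\mu(B_R)=O(R^{n+2/(m-1)})$. By the results of Dahlberg and Kenig~\cite{DK1,DK2}, building on~\cite{P}, a nonnegative solution is determined by its datum, for every $m>1$. This theory has been extended to rough densities in~\cite{GMPS}, and linear nonlocal versions are given in~\cite{BPSV,BSV,GQSV}. For nonlinear nonlocal equations, see~\cite{GMP1} for finite measures and~\cite{DEJ,GMP2} for bounded solutions.

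For $\alpha<1$, Vergara and Zacher~\cite{VZ} found the decay rate $t^{-\alpha/m}$ in bounded domains. Dipierro, Valdinoci and Vespri~\cite{DVV}, whose work is our starting point, obtained such estimates for smooth nonnegative solutions and a large family of local and nonlocal operators. Well-posedness and smoothing in bounded domains are studied in~\cite{A,WWZ,BGI}. In the whole space, Kametaka and Kawakami~\cite{KK} proved existence and uniqueness in the class of integrable solutions. G\'omez-Castro, P\l ociniczak and V\'azquez~\cite{GPV} constructed self-similar solutions starting from a Dirac mass, and listed uniqueness for this datum among their open problems. We are not aware of a nonlinear theory with memory for solutions of unrestricted growth.

It turns out that memory changes the answer. The admissible data are the classical ones, but \emph{the theorem of Dahlberg and Kenig remains true exactly when}
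\begin{equation}\label{SUB}
m(1-\alpha)<1 .
\end{equation}

Let us describe the setting. We take a symmetric L\'evy operator
$$\LL\phi(x):=-\sum_{i,j=1}^n a_{ij}\partial_{ij}\phi(x)+\frac12\int_{\R^n}\big(2\phi(x)-\phi(x+y)-\phi(x-y)\big)\,d\nu(y),$$
where $(a_{ij})$ is a constant symmetric nonnegative matrix and $\nu\ge0$ is an even measure with $\int\min\{1,|y|^2\}\,d\nu<+\infty$. Its symbol is $\psi(\xi):=\sum a_{ij}\xi_i\xi_j+\int(1-\cos(\xi\cdot y))\,d\nu(y)$. Our only structural assumption, in force throughout, is that the heat kernel is bounded, namely
\begin{equation}\label{SA}
e^{-s\psi}\in L^1(\R^n)\quad\mbox{for every }s>0 .
\end{equation}
This covers
\begin{itemize}
\item the Laplacian,
\item the fractional Laplacian,
\item sums of such operators with different orders,
\item sums of one-dimensional fractional Laplacians along the coordinate axes.
\end{itemize}

We denote by $\XX$ the space of the functions $f$ such that
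$$\int_{\R^n}|f|\,\omega_R\,dx<+\infty\quad\mbox{for all }R>0,\qquad\mbox{where }\ \omega_R:=\one_{B_R}+\int_{\{|y|>1\}}\one_{B_R(y)}\,d\nu(y).$$
This is just what is needed to define $\LL f$ as a distribution. For $\LL=-\Delta$ we have $\XX=L^1_{\rm loc}(\R^n)$. We also set
$$I^\beta f(t):=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}f(s)\,ds,\qquad \partial_t^\alpha f:=\partial_tI^{1-\alpha}\big(f-f(0)\big),$$
with $I^0$ the identity. A \emph{solution} of~\eqref{EQ} is a measurable function $u\ge0$ such that $\int_0^{T'}u^m\,dt\in\XX$ for all $T'<T$ and
\begin{equation}\label{DEF}
u(t)+\LL\big(I^\alpha u^m\big)(t)=\mu\quad\mbox{in }\mathcal D'(\R^n),\mbox{ for a.e. }t\in(0,T).
\end{equation}
This is the usual integral form of the problem. Our general uniqueness result, in which $\alpha=1$ is also allowed, reads as follows.

\begin{theorem}\label{UNIQ}
Let $\alpha\in(0,1]$ and $m>1$ satisfy~\eqref{SUB}. Then, for every nonnegative Radon measure $\mu$, problem~\eqref{EQ} has at most one solution.
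\end{theorem}

Existence is governed by a stationary inequality. For $\alpha\in(0,1)$, let $k(t):=t^{-\alpha}/\Gamma(1-\alpha)$. We denote by $T_\mu\in[0,+\infty]$ the supremum of the numbers $T>0$ for which there is $W$ with
\begin{equation}\label{STAT}
0\le W\in\XX,\qquad \LL W+\big(k(T)\,W\big)^{1/m}\ge\mu\quad\mbox{in }\mathcal D'(\R^n),
\end{equation}
and we put $T_\mu:=0$ if there are none.

\begin{theorem}\label{EXI}
Let $\alpha\in(0,1)$ and $m>1$.
\begin{itemize}
\item[(i)] If~\eqref{EQ} has a solution on $(0,T)$, then $T\le C\,T_\mu$, with $C$ depending only on $\alpha$ and $m$.
\item[(ii)] If $T_\mu>0$, there is a solution $u$ on $(0,T_\mu)$ such that $I^\alpha u^m\le W$ on $(0,T)$ whenever~\eqref{STAT} holds. It is \emph{minimal}, in the sense that $I^\alpha u^m\le I^\alpha\tilde u^m$ for every solution $\tilde u$ with datum $\mu$, as long as both are defined. The minimal solution is pointwise nondecreasing in $\mu$.
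\end{itemize}
\end{theorem}

By~\eqref{DEF} there is only one minimal solution, and under~\eqref{SUB} it is the only solution. We can then say when the rate of~\cite{VZ,DVV} persists in the whole space. Let $P_s:=e^{-s\LL}$, and let $U_\mu:=\int_0^{\infty}P_s\mu\,ds$ be the Green potential of $\mu$.

\begin{theorem}\label{DEC}
Let $\alpha\in(0,1)$ and $m>1$. Problem~\eqref{EQ} has a global solution with $\|u(t)\|_{L^m(B_R)}=O(t^{-\alpha/m})$ as $t\to+\infty$, for every $R$, if and only if $U_\mu\in L^1_{\rm loc}(\R^n)$. In this case the minimal solution is global and
\begin{equation}\label{POINT}
u(x,t)\le C\,t^{-\alpha/m}\,U_\mu^{1/m}(x)\quad\mbox{a.e.},
\end{equation}
with $C$ depending only on $\alpha$ and $m$.
\end{theorem}

In bounded domains, the relation between $u^m$ and the Green potential of the datum was pointed out in~\cite{BGI}.

\subsection{The case of the Laplacian}
For the Laplacian, condition~\eqref{SUB} cannot be relaxed, not even to include the endpoint and not even among continuous solutions.

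\begin{theorem}\label{NON}
Let $\LL=-\Delta$, $\alpha\in(0,1)$ and $m\ge1/(1-\alpha)$. Then there is a continuous nondecreasing function $F$, with $F=0$ on $(-\infty,0]$ and $0<F(\xi)\le C(1+\xi)^{2/(m-1)}$ for $\xi>0$, such that
\begin{equation}\label{WAVE}
u(x,t):=t^{-\frac\alpha{m-1}}\,F(x_1+\log t)
\end{equation}
is a global solution of~\eqref{EQ} with $\mu=0$. The functions $u$ and $\nabla u^m$ are continuous in $\R^n\times[0,+\infty)$, and $\partial_t^\alpha u$ and $\Delta u^m$ are locally integrable.
\end{theorem}

This solution vanishes for $t\le e^{-x_1}$, so it is a front which enters from infinity. At each positive time it obeys the growth bound of~\cite{AC}. Together with the general results, it gives the following complete picture.

\begin{theorem}\label{LAP}
Let $\LL=-\Delta$, $\alpha\in(0,1)$ and $m>1$. A nonnegative Radon measure $\mu$ is the datum of a solution if and only if
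$$\ell(\mu):=\limsup_{R\to+\infty}\frac{\mu(B_R)}{R^{n+\frac2{m-1}}}<+\infty .$$
The supremum of the times $T$ for which a solution exists is comparable to $\ell(\mu)^{-(m-1)/\alpha}$, with constants depending only on $n$, $m$ and $\alpha$. All solutions are determined by their data if and only if $m<1/(1-\alpha)$.
\end{theorem}

\subsection{The case of the fractional Laplacian and of sums of fractional operators}
For $\LL=(-\Delta)^\sigma$, the space $\XX$ is the usual $L^1(\R^n,(1+|x|)^{-n-2\sigma}dx)$. Condition~\eqref{SA} holds whenever $\psi$ grows at least like a positive power of $|\xi|$. Hence our results apply to all the linear operators considered in~\cite{DVV}, including the anisotropic ones, whose L\'evy measure is singular.

\begin{corollary}
Theorems~\ref{UNIQ}, \ref{EXI} and~\ref{DEC} hold for
$$\LL=\sum_{j=1}^N\beta_j(-\Delta)^{\sigma_j}\qquad\mbox{and}\qquad\LL=\sum_{j=1}^n\beta_j(-\partial_{x_j}^2)^{\sigma_j},$$
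with any $\beta_j>0$ and $\sigma_j\in(0,1]$.
\end{corollary}

We do not know whether~\eqref{SUB} is necessary for uniqueness when $\LL=(-\Delta)^\sigma$ with $\sigma<1$.
\medskip

Let us indicate where the threshold comes from. As in~\cite{BrC,P}, we compare potentials rather than solutions; ours is $V:=I^\alpha u^m$. When $\alpha=1$, $V$ increases in time and is controlled by its time averages. When $\alpha<1$, it may have peaks shaped like $t^{\alpha-1}$ which these averages do not detect, and~\eqref{SUB} says that such a peak lies in $L^m$.

The next section contains the proofs. We begin with a Harnack inequality whose constant does not depend on the distance between the two points. It yields a Liouville theorem, which takes the place of growth and smoothing estimates. We then prove a maximum principle for merely measurable functions, and combine these tools with a barrier that absorbs the peaks.

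\section{Proofs}

\subsection{Auxiliary results}
By~\eqref{SA}, $P_s$ is the convolution with an even probability density $p_s$. Thus $R_\lambda:=\int_0^\infty e^{-\lambda s}P_s\,ds=(\LL+\lambda)^{-1}$, for $\lambda>0$, is the convolution with a nonnegative even function in $L^1(\R^n)$.

Functions of time are extended by zero to $t<0$. If $f\in L^1(-\infty,T)$ vanishes near $-\infty$, we let the integral defining $I^\beta f$ start at $-\infty$, and we set $D^\alpha f:=\partial_tI^{1-\alpha}f\in\mathcal D'(-\infty,T)$. The operators $D^\alpha$ and $I^\alpha$ are inverse to each other. We denote by $H_\delta:=(1+\delta D^\alpha)^{-1}$ the convolution with the Mittag-Leffler probability density $h_\delta$, which is positive on $(0,+\infty)$ and has Laplace transform $(1+\delta z^\alpha)^{-1}$. It is an approximate identity as $\delta\to0$, and
$$D_\delta:=\frac{1-H_\delta}\delta=H_\delta D^\alpha,\qquad D_\delta^{-1}=I^\alpha+\delta .$$

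Let $\chi\in C_c^\infty(\R^n,[0,1])$ with $\chi=1$ in $B_1$, and let $\chi_R:=\chi(\cdot/R)$. Then $\|\LL\chi_R\|_{L^\infty}\to0$ as $R\to+\infty$. Hence, if $R_j$ diverges fast enough, $\Theta:=1+\sum_j(1-\chi_{R_j})$ satisfies
$$1\le\Theta\in\XX,\qquad|\LL\Theta|\le1,\qquad\Theta(x)\to+\infty\ \mbox{ as }|x|\to+\infty .$$
Differential inequalities are always meant in the sense of distributions. We first collect some standard facts, starting with Kato's inequality.

\begin{lemma}\label{BAS}
Let $\lambda>0$.
\begin{itemize}
\item[(i)] If $f\in\XX$, $g\in L^1_{\rm loc}$ and $\LL f\le g$, then $\LL f_+\le\one_{\{f>0\}}g$. The same holds for $D^\alpha$, with $f,g\in L^1(-\infty,T)$ vanishing near $-\infty$.
\item[(ii)] If $f\in L^1(\R^n)$, $g\ge0$ and $\LL f\le-g$, then $g=0$.
\item[(iii)] If $0\le f\in\XX$ and $(\LL+\lambda)f\ge g$ for a measure $g\ge0$, then $f\ge R_\lambda g$, and $P_sf\le e^{\lambda s}f$ for all $s>0$.
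\item[(iv)] If $f$ is as in~{\rm(iii)}, $|\Phi|\le f$ and $\LL\Phi\le0$, then $\Phi\le P_s\Phi$ for all $s>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $f_\e$ and $g_\e$ be mollifications. Let $\vartheta$ be smooth, convex, nondecreasing and Lipschitz, with $\vartheta(0)=0$. By convexity, $\LL\vartheta(f_\e)\le\vartheta'(f_\e)\LL f_\e\le\vartheta'(f_\e)g_\e$. We send $\e\to0$, using that $f_\e\to f$ in each $L^1(\omega_R\,dx)$, and then $\vartheta'\nearrow\one_{(0,+\infty)}$. The proof for $D^\alpha$ is the same, since for smooth $f$ and $\alpha<1$ it is a positive multiple of $\int_0^\infty(f(t)-f(t-s))s^{-1-\alpha}\,ds$.

(ii) Test with $\chi_R$ and send $R\to+\infty$.

(iii) By mollification and truncation, we may suppose that $g$ is a bounded function. Then $h:=(R_\lambda g-f-\e(\Theta+1/\lambda))_+$ is bounded with compact support, and $\LL h\le-\lambda h$ by~(i). So $h=0$ by~(ii), and $f\ge R_\lambda g$ follows as $\e\to0$. We apply this to $(\LL+j/s)f\ge(j/s-\lambda)f$, for large $j$, and iterate:
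$$f\ge(1-\lambda s/j)^j\,\big(\tfrac js R_{j/s}\big)^jf .$$
Since $(\frac jsR_{j/s})^j\to P_s$ strongly in $L^1$, the last claim follows by truncating $f$ on the right-hand side.

(iv) If $0\le\phi\in C_c^\infty$, then
$$\int\Phi\,(P_s\phi-\phi)\,dx=-\int_0^s\!\int p_r(y)\Big(\int\Phi(x)\,\LL\phi(x-y)\,dx\Big)dy\,dr\ge0 .$$
Fubini's Theorem applies because $\int(P_r|\Phi|)\,|\LL\phi|\le e^{\lambda r}\int f\,|\LL\phi|<+\infty$.
\end{proof}

The next inequality can be seen as a quantitative relative of the Choquet--Deny theorem~\cite{CD}. Its point is that $C_0$ does not depend on $y$.

\begin{lemma}\label{HAR}
There is $C_0\ge1$, depending only on $\LL$, with the following property. For every $y\in\R^n$ there are $s,\lambda>0$ such that
$$P_sf\le C_0\,f(\cdot+y)\quad\mbox{a.e.},$$
whenever $0\le f\in\XX$ and $(\LL+\lambda)f\ge0$.
\end{lemma}

\begin{proof}
We write $\psi=\psi_1+\psi_2$, where $\psi_2$ is the contribution of the restriction of $\nu$ to $\{|z|>1\}$. Accordingly $p_s=q_s*b_s$, where $b_s$ is a symmetric compound Poisson law. Since $\psi_2$ is bounded, $e^{-s\psi_1}\in L^1$ and $q_s$ is a continuous density. Thus $\psi_1$ diverges at infinity, by the Riemann--Lebesgue Lemma. It vanishes only at the origin, since any other zero would be a period. As $\psi_1(\zeta)\le\frac12D^2\psi_1(0)\zeta\cdot\zeta$, the matrix $D^2\psi_1(0)$ is positive definite, and therefore
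\begin{equation}\label{PSI}
\psi_1(\zeta)\ge c\min\{1,|\zeta|^2\}.
\end{equation}

We estimate $q_s$ by Cram\'er's exponential tilting. The function $K(\xi):=-\psi_1(i\xi)$ is entire, and $\int e^{\xi\cdot z}q_s(z)\,dz=e^{sK(\xi)}$ for all $\xi\in\mathbb C^n$, see~\cite[Theorem~25.17]{S}. For real $\xi$ and $\zeta$, the inequality $\cosh\ge1$ gives ${\rm Re}\,K(\xi+i\zeta)\le K(\xi)-\psi_1(\zeta)$. By Fourier inversion,
$$q_s(z)=\frac{e^{sK(\xi)-\xi\cdot z}}{(2\pi)^n}\int_{\R^n}e^{s(K(\xi+i\zeta)-K(\xi))-i\zeta\cdot z}\,d\zeta .$$
For $s\ge1$, the last integral is at most $\int e^{-s\psi_1}\le Cs^{-n/2}$. If $z=s\nabla K(\xi)$, it is asymptotic to $(2\pi/s)^{n/2}(\det D^2K(\xi))^{-1/2}$ as $s\to+\infty$, uniformly for $|\xi|\le1$. Indeed, by~\eqref{PSI} the region $\{|\zeta|>1\}$ gives an exponentially small contribution, and in $\{|\zeta|\le1\}$ we can rescale $\zeta$ by $\sqrt s$ and use dominated convergence.

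Since $\nabla K(0)=0$ and $D^2K(0)>0$, the equation $z=s\nabla K(\xi)$ has a solution with $|\xi|\le C|z|/s$ when $|z|/s$ is small. Also $0\le K(\xi)\le C|\xi|^2$ for $|\xi|\le1$. So there is $C_1\ge1$ such that, for $s\ge C_1$ and $y\in\R^n$,
\begin{align}
q_s(z)&\ge C_1^{-1}s^{-n/2}e^{-C_1|z|^2/s}&&\mbox{if }|z|\le s/C_1,\label{Q1}\\
q_s(z-y)&\le C_1e^{C_1|y||z|/s}\,q_s(z)&&\mbox{if }|z|\le s/C_1,\label{Q2}\\
q_s(z)&\le C_1e^{-\e|z|+C_1\e^2s}&&\mbox{if }z\in\R^n,\ \e\in(0,1].\label{Q3}
\end{align}
In~\eqref{Q2} we used the same $\xi$ at $z$ and $z-y$, and in~\eqref{Q3} we took $\xi=\e z/|z|$.

Now we fix $y$ and set $\delta:=1/(C_1(1+|y|))$ and $\e:=\delta/(2C_1)$. We claim that there are $N$ and $j_0$ such that
\begin{equation}\label{PLOW}
p_{Nj}\ge e^{-\e j/4}\quad\mbox{in }B_{2j},\mbox{ for all }j\ge j_0 .
\end{equation}
Indeed, if $N\ge3C_1$, then $q_{Nj}\ge C_1^{-1}(Nj)^{-n/2}e^{-9C_1j/N}$ in $B_{3j}$, by~\eqref{Q1}. Moreover, given $R>1$, we have $b_{Nj}(B_j)\ge\frac12e^{-Nj\,\nu(\{|z|>R\})}$ for large $j$: one requires that no jump is longer than $R$, and applies Chebyshev's Inequality to the sum of the other jumps. Taking first $N$, then $R$, and then $j_0$ large, we obtain~\eqref{PLOW}.

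Let $s\ge C_1$ be so large that $\delta s\ge j_0$ and $\int_{B_{\delta s}}q_s\ge\frac12$. If $|z|\le\delta s$, then $q_s(z-y)\le eC_1q_s(z)$ by~\eqref{Q2}. If $|z|>\delta s$ and $j:=\lceil|z|\rceil$, then~\eqref{Q3} and~\eqref{PLOW} give
$$q_s(z-y)\le eC_1e^{-\e|z|/2}\le2e^2C_1e^{-\e j/4}\,(q_s*p_{Nj})(z).$$
We add these bounds, convolve with $b_s*f$ and use Lemma~\ref{BAS}(iii). For $\lambda\le\e/(8N)$ we find
$$P_sf(\cdot-y)\le\Big(eC_1+2e^2C_1\sum_{j>\delta s}e^{-\e j/8}\Big)P_sf .$$
We fix $s$ so large that the bracket is at most $eC_1+1$, and we take $\lambda:=\min\{\e/(8N),1/s\}$. Then $P_sf\le ef$, and the lemma holds with $C_0:=e(eC_1+1)$.
\end{proof}

We say that $W\in\XX$ is a \emph{weight} if, for some $\kappa\ge1$,
$$W\ge\Theta\qquad\mbox{and}\qquad\LL W+\kappa W^{1/m}\ge0 .$$
A weight need not be locally bounded. If $W$ is a weight, so is $MW$ for $M\ge1$. By Young's Inequality, for every $\lambda>0$ there is $C_\lambda>0$ such that
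\begin{equation}\label{YOU}
(\LL+\lambda)(W+C_\lambda)\ge0 .
\end{equation}
Given a weight, we set
$$\rho:=W^{\frac1m-1}\in(0,1],\qquad\Lambda:=(2C_0+2)\kappa .$$

\begin{lemma}\label{LIO}
Let $W$ be a weight. If $0\le Z\le CW$ and $(\LL+\Lambda\rho)Z\le0$, then $Z=0$.
\end{lemma}

\begin{proof}
If not, we normalize $Z$ so that the essential supremum of $Z/W$ is $1$. Let $\Phi:=(2Z-W)_+\le W$. Where $\Phi>0$ we have $2\rho Z\ge W^{1/m}$, so Kato's inequality gives
\begin{equation}\label{PHI}
\LL\Phi\le-(\Lambda-\kappa)\,W^{1/m}\,\one_{\{\Phi>0\}} .
\end{equation}
Fix $y$, write $W_y:=W(\cdot+y)$, and take $s$ and $\lambda$ from Lemma~\ref{HAR}. By~\eqref{YOU} and Lemma~\ref{BAS}(iv),
$$\Phi\le P_s\Phi\le P_s(W+C_\lambda)\le C_0(W_y+C_\lambda).$$
Since $W_y$ diverges at infinity, $\Psi:=(\Phi-2C_0W_y)_+$ is bounded and has compact support. Where $\Psi>0$ we have $\Phi>0$ and $W_y\le W$. Hence
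$$\LL\Psi\le-(\Lambda-\kappa-2C_0\kappa)\,W^{1/m}\,\one_{\{\Psi>0\}}\le-\one_{\{\Psi>0\}},$$
and $\Psi=0$ by Lemma~\ref{BAS}(ii). Thus $\Phi\le2C_0W_y$ a.e., for every $y$. By Fubini's Theorem, $\Phi$ is bounded.

It follows that $\tilde\Psi:=(\Phi-W/2)_+$ is bounded and has compact support. By~\eqref{PHI}, $\LL\tilde\Psi\le-\one_{\{\tilde\Psi>0\}}$, so $\tilde\Psi=0$. This gives $Z\le\frac34W$, against the normalization.
\end{proof}

We shall use this lemma through the Green operator of $\LL+\Lambda\rho$, which is the positive integral operator
$$\GG:=\sum_{j=0}^\infty\big(R_\Lambda\,\Lambda(1-\rho)\big)^jR_\Lambda .$$
If $g\ge0$, then $\GG g=R_\Lambda(g+\Lambda(1-\rho)\GG g)$. So, by truncation, $(\LL+\Lambda\rho)\GG g=g$ as soon as $\GG g\in\XX$. By Lemma~\ref{BAS}(iii) and induction on the partial sums, $\GG g\le f$ whenever $0\le f\in\XX$ and $(\LL+\Lambda\rho)f\ge g$. In particular,
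\begin{equation}\label{GB}
\GG(\rho W)\le W\qquad\mbox{and}\qquad\GG\rho\le1/\Lambda .
\end{equation}
Applying Lemma~\ref{LIO} to $(Z-\GG g)_+$, we obtain that
\begin{equation}\label{REP}
\mbox{if }\ 0\le Z\le CW,\quad0\le g\le C\rho W\ \mbox{ and }\ (\LL+\Lambda\rho)Z\le g,\ \mbox{ then }\ Z\le\GG g .
\end{equation}

Now we come to the maximum principle. For a smooth function it would follow by looking at a maximum point. In its place we use the contact set of an obstacle problem.

\begin{lemma}\label{MAX}
Let $\lambda,\tau>0$, and let $Y$, $f_1$, $f_2$ be nonnegative functions on $\R^n\times(0,\tau)$. Suppose that $Y$ and $f_1$ are bounded with bounded support, that $f_2$ is integrable, and that $f_1f_2=0$ a.e. If
$$(\LL+\lambda)Y\le f_1\ \mbox{ for a.e. }t\qquad\mbox{and}\qquad D^\alpha Y\le f_2\ \mbox{ for a.e. }x,$$
then $Y=0$.
\end{lemma}

\begin{proof}
The operator $S_\delta:=(1+\delta(\LL+\lambda))^{-1}$ is the convolution with a nonnegative even kernel of mass $(1+\delta\lambda)^{-1}<1$. So $A_\delta:=(1-S_\delta)/\delta=S_\delta(\LL+\lambda)$ is bounded and symmetric on $L^2(\R^n)$, with $A_\delta\ge\lambda/(1+\delta\lambda)$. Our assumptions give $A_\delta Y\le S_\delta f_1$ and $D_\delta Y\le H_\delta f_2$.

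By the Contraction Mapping Theorem, there is $Z\in L^2(\R^n\times(0,\tau))$ with $Z=\max\{Y,S_\delta Z\}$. Then $Z\ge Y$ and $A_\delta Z\ge0$. At a point where $A_\delta Z>0$ we have $Z=Y$, and therefore
$$A_\delta Z\le A_\delta Y\le S_\delta f_1,\qquad D_\delta Z\le D_\delta Y\le H_\delta f_2 .$$
Consequently,
$$\iint e^{-2t}A_\delta Z\,D_\delta Z\,dx\,dt\le\iint S_\delta f_1\,H_\delta f_2\,dx\,dt=\iint f_1\,S_\delta H_\delta f_2\,dx\,dt .$$
As $\delta\to0$, the right-hand side tends to $\iint f_1f_2=0$. For the left-hand side, let $B:=A_\delta^{1/2}Z$. Since $\int_0^\infty e^{-t}h_\delta\,dt=(1+\delta)^{-1}$, Young's convolution inequality shows that it equals
$$\iint e^{-2t}B\,D_\delta B\,dx\,dt\ge\frac{\|e^{-t}B\|_{L^2}^2}{1+\delta}\ge\frac{\lambda\,\|e^{-t}Y\|_{L^2}^2}{(1+\delta)(1+\delta\lambda)} .$$
Hence $Y=0$.
\end{proof}

The following comparison result is the only place where~\eqref{SUB} is used.

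\begin{proposition}\label{COMP}
Let $W$ be a weight and $T<+\infty$. Let $Y$, $u$, $v$ be nonnegative measurable functions on $\R^n\times(0,T)$ with $\int_0^TY\,dt\in\XX$, $v^m\le W$ and $\int_0^Tu^m\,dt\le W$. Assume that
\begin{equation}\label{SYS}
\LL Y\le\one_{\{Y>0\}}(v-u)\ \mbox{ for a.e. }t,\qquad D^\alpha Y\le\one_{\{Y>0\}}(u^m-v^m)\ \mbox{ for a.e. }x .
\end{equation}
If either~\eqref{SUB} holds or $Y\le W$, then $Y=0$.
\end{proposition}

\begin{proof}
If $Y$ vanishes up to a time $t_0$, the assumptions remain true after moving the origin of time to $t_0$. It is therefore enough to treat $T\le\tau$, for some $\tau\in(0,1]$ depending only on $\alpha$, $m$ and $\Lambda$. In this proof, $C$ depends only on these three quantities.
\smallskip

\emph{Step 1: a bound for the large values of $Y$.} By~\eqref{SYS}, $Y\le I^\alpha u^m$ and
$$(\LL+\Lambda\rho)Y\le\rho W+\Lambda\rho\,I^\alpha u^m .$$
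We integrate over an arbitrary time interval and apply~\eqref{REP}, which is allowed since $\int_0^TI^\alpha u^m\,dt\le CW$. As the interval is arbitrary, we get $Y\le\GG(\rho W)+\Lambda I^\alpha\GG(\rho u^m)$ a.e. For $j\ge1$, set
$$q_j(x):=\frac Wj+2\,\GG\big(\rho\,(W-j)_+\big),\qquad\gamma_j(x,t):=2\Lambda\,\GG\big(\rho\,(u^m(t)-j)_+\big).$$
By~\eqref{GB}, and since $I^\alpha1\le2$ on $(0,1)$,
\begin{equation}\label{LARGE}
Y\le3j+\tfrac12\big(q_j+I^\alpha\gamma_j\big).
\end{equation}
By~\eqref{GB} and dominated convergence, we also have
\begin{equation}\label{SMALL}
\eta_j:=q_j+\int_0^T\gamma_j\,dt\le(3+2\Lambda)W,\qquad\eta_j\to0\ \mbox{ a.e. as }j\to+\infty .
\end{equation}

\emph{Step 2: the barrier.} Let $\beta:=1-m(1-\alpha)$ if~\eqref{SUB} holds, and $\beta:=\alpha$ otherwise. In both cases $\beta\in(0,\alpha]$. Given $M\ge1$, to be fixed below, we choose $\tau$ so that $M\tau\le1$ and $M\tau^\beta\le\Gamma(1+\beta)/2$. We define
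$$\gamma:=\sum_{i=0}^\infty(MI^\beta)^i(\gamma_j+Mq_j),\qquad Q:=q_j+I^\alpha\gamma\qquad\mbox{for }t\in(0,T).$$
Then
\begin{equation}\label{GAM}
\gamma=\gamma_j+M(q_j+I^\beta\gamma),\qquad\int_0^T\gamma\,dt\le2\eta_j,\qquad\int_0^TQ\,dt\le C\eta_j .
\end{equation}
For a.e. $t$, the function $Q(t)$ lies in $\XX$ and has the form $c(t)W+\GG g(t)$ with $c,g\ge0$. Moreover $D^\alpha\one_{\{t>0\}}\ge0$. Hence
\begin{equation}\label{QSUP}
(\LL+\Lambda\rho)Q\ge0\qquad\mbox{and}\qquad D^\alpha Q\ge\gamma .
\end{equation}
Let $w:=(\Lambda+1)\rho Q$ and $E:=\{Y>Q\}$. We claim that, if $M$ is large enough,
\begin{equation}\label{KEY}
(v+w)^m-v^m\le\gamma\quad\mbox{in }E .
\end{equation}
Since $v^{m-1}\le1/\rho$ and $\rho^m=W^{1-m}$, the left-hand side is at most
$$C(v^{m-1}w+w^m)\le C\big(Q+W^{1-m}Q^m\big).$$
We have $Q\le C(q_j+I^\beta\gamma)$, because $\beta\le\alpha$ and $T\le1$. If $Y\le W$, then $W^{1-m}Q^m\le Q$ in $E$. If~\eqref{SUB} holds, H\"older's Inequality, \eqref{SMALL} and~\eqref{GAM} give
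$$(I^\alpha\gamma)^m(t)\le C\Big(\int_0^T\gamma\,ds\Big)^{m-1}\int_0^t(t-s)^{-m(1-\alpha)}\gamma(s)\,ds\le CW^{m-1}I^\beta\gamma(t),$$
and also $q_j^m\le CW^{m-1}q_j$. In both cases the left-hand side of~\eqref{KEY} is bounded in $E$ by $C(q_j+I^\beta\gamma)$, with $C$ independent of $M$ and $j$. We fix $M\ge C$, and~\eqref{KEY} follows from~\eqref{GAM}. This also fixes $\tau$.
\smallskip

\emph{Step 3: conclusion.} Let $\tilde Y:=(Y-Q)_+$. By~\eqref{LARGE} we have $Y\le3j+Q/2$. So, in $E$,
$$\tilde Y\le3j,\qquad Q\le6j,\qquad\Theta\le W\le6j^2 .$$
In particular $E$ is bounded. With $\lambda:=1/(3j^2)$, we have $\lambda\tilde Y\le1/j\le\rho Q$. By~\eqref{SYS}, \eqref{QSUP} and Kato's inequality,
$$(\LL+\lambda)\tilde Y\le f_1:=\one_E\,(v+w-u)_+,\qquad D^\alpha\tilde Y\le f_2:=\one_E\,(u^m-v^m-\gamma)_+ .$$
Here $f_1$ is bounded and $f_2$ is integrable. Where $f_1>0$ we have $u<v+w$, so $f_2=0$ by~\eqref{KEY}. Lemma~\ref{MAX} then gives $Y\le Q$. Thus $\int_0^TY\,dt\le C\eta_j$, and we conclude by sending $j\to+\infty$.
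\end{proof}

Finally, we show that each solution provides its own weight. Let $m':=m/(m-1)$.

\begin{lemma}\label{AVE}
There are $c_\star,C_\star>0$, depending only on $\alpha$ and $m$, with the following property. If $u$ is a solution on $(0,T)$ and $S\in(0,T)$, then
$$W_{u,S}:=c_\star S^{\alpha-1}\int_0^S(1-t/S)^{m'}u^m\,dt\in\XX$$
satisfies $\LL W_{u,S}+(C_\star S^{-\alpha}W_{u,S})^{1/m}\ge\mu$.
\end{lemma}

\begin{proof}
We integrate~\eqref{DEF} against the probability density $\varphi(t):=cS^{-1}(1-t/S)^{m'-\alpha}$ on $(0,S)$. By Fubini's Theorem, $\int\varphi\,I^\alpha u^m\,dt=W_{u,S}$ for a suitable $c_\star$. Thus $\LL W_{u,S}+\int\varphi u\,dt=\mu$. Since $m(m'-\alpha)\ge m'$, Jensen's Inequality gives
$$\Big(\int_0^S\varphi u\,dt\Big)^m\le\frac{c^m}S\int_0^S(1-t/S)^{m'}u^m\,dt=C_\star S^{-\alpha}W_{u,S}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{UNIQ}}\label{SU}
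Let $u$ and $\tilde u$ be solutions on $(0,T)$ with the same datum, and let $V:=I^\alpha u^m$ and $\tilde V:=I^\alpha\tilde u^m$. Fix $0<T_1<T_1+h<S<T$. For $t\in(-\infty,T_1)$, we write $f^h(t):=\frac1h\int_t^{t+h}f\,ds$, and we set $v:=\tilde u^h$.

By Jensen's Inequality, $v^m\le(\tilde u^m)^h$. Hence
$$D^\alpha(V-\tilde V^h)=u^m-(\tilde u^m)^h\le u^m-v^m\quad\mbox{in }(-\infty,T_1).$$
For a.e. $t\in(0,T_1)$ the datum cancels in~\eqref{DEF}, and $\LL(V-\tilde V^h)=v-u$. So, by Kato's inequality, the function $Y:=(V-\tilde V^h)_+$, which vanishes for $t<0$, satisfies~\eqref{SYS} on $(0,T_1)$.

By Lemma~\ref{AVE}, $W:=M(\Theta+W_{u,S}+W_{\tilde u,S})$ is a weight for every $M\ge1$. For large $M$ it satisfies $v^m\le W$ and $\int_0^{T_1}u^m\,dt\le W$. Proposition~\ref{COMP} gives $V\le\tilde V^h$ on $(0,T_1)$. Sending $h\to0$ and $T_1\to T$, we find $V\le\tilde V$. By symmetry $V=\tilde V$, and $u=\tilde u$ by~\eqref{DEF}.\hfill$\Box$

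\subsection{Proof of Theorem~\ref{EXI}}
Claim~(i) follows from Lemma~\ref{AVE}, since $C_\star S^{-\alpha}=k(S/C)$ for some $C=C(\alpha,m)$. We prove~(ii) in three steps.
\smallskip

\emph{Step 1: finite measures, with damping.} Suppose that $\mu$ is finite and $\lambda>0$. We construct $u\ge0$, with $u$ and $u^m$ integrable on each strip $\R^n\times(0,T)$, such that
\begin{equation}\label{DAMP}
u+(\LL+\lambda)I^\alpha u^m=\mu\quad\mbox{for a.e. }t>0 .
\end{equation}
We denote by $\|\cdot\|$ the $L^1$ norm on such a strip. Let $J_\delta:=(1+\delta\LL)^{-1}$, $\LL_\delta:=(1-J_\delta)/\delta=\LL J_\delta$ and $f:=k(t)J_\delta\mu$. We consider
\begin{equation}\label{APP}
D_\delta u+(\LL_\delta+\lambda)u^m=f,\qquad\mbox{that is,}\qquad u+(1+\delta\lambda)u^m=H_\delta u+J_\delta u^m+\delta f .
\end{equation}
We iterate the second form starting from $0$. The iterates increase, and integration shows that each of them satisfies
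$$\Big(1-\int_0^Th_\delta\,dt\Big)\|u\|+\delta\lambda\|u^m\|\le\delta\|f\| .$$
So they converge to a solution $u_\delta$, which is nondecreasing in $\mu$ and nonincreasing in $\lambda$. The functions $g_\delta:=u_\delta^m$ are bounded in $L^1$, uniformly in $\delta$. Since $I^\alpha k=1$, we also have
\begin{equation}\label{APP2}
u_\delta+(\LL_\delta+\lambda)(I^\alpha+\delta)g_\delta=(1+\delta k)J_\delta\mu .
\end{equation}
Integrating this, we see that $\|u_\delta\|$ is bounded for $\delta\le1$.

Next we prove compactness. We subtract from the second form of~\eqref{APP} its translate in time by $h>0$, take absolute values and integrate. This gives
\begin{equation}\label{TT}
\lambda\|g_\delta-g_\delta(\cdot,\cdot-h)\|\le\mu(\R^n)\,\|k-k(\cdot-h)\|_{L^1(0,T)} .
\end{equation}
Let $\eta\in C_c^\infty(0,+\infty)$ be a mollifier and $G:=\eta*g_\delta$, the convolution being in time. We have $\|D_\delta\eta\|_{L^1(0,T)}\le\|D^\alpha\eta\|_{L^1(0,T)}$, so~\eqref{APP} yields $\|\LL_\delta G\|\le C_\eta$, uniformly in $\delta$. Moreover $G=\delta\LL_\delta G+R_1(\LL_\delta G+J_\delta G)$. If $r_1\in L^1$ is the kernel of $R_1$, it follows that
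\begin{equation}\label{TX}
\|G(\cdot+y,\cdot)-G\|\le C_\eta\big(\delta+\|r_1(\cdot+y)-r_1\|_{L^1(\R^n)}\big).
\end{equation}
By~\eqref{TT}, $\|G-g_\delta\|$ is small, uniformly in $\delta$, when $\eta$ is concentrated near $0$. Thus~\eqref{TT}, \eqref{TX} and the Kolmogorov--Riesz Theorem show that every sequence $\delta\to0$ has a subsequence along which $g_\delta\to u^m$ and $u_\delta\to u$ in $L^1_{\rm loc}(\R^n\times[0,+\infty))$, for some $u$. If $\phi\in C_c^\infty(\R^n)$, then $\LL_\delta\phi\to\LL\phi$ uniformly and $\LL\phi$ vanishes at infinity. So we can pass to the limit in~\eqref{APP2} and obtain~\eqref{DAMP}.
\smallskip

\emph{Step 2: general measures.} Let $u_j$ be given by Step~1 for the datum $\mu_j:=\one_{B_j}\mu$ and $\lambda:=1/j$. Using the same sequence $\delta\to0$ for all $j$, we have $u_j\le u_{j+1}$. Let $V_j:=I^\alpha u_j^m$, let $T$ and $W$ be as in~\eqref{STAT}, and let $v:=(k(T)W)^{1/m}$. On $(0,T)$ we have
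$$\LL(V_j-W)\le v-u_j,\qquad D^\alpha(V_j-W\one_{\{t>0\}})=u_j^m-k(t)W\le u_j^m-v^m .$$
So $Y:=(V_j-W)_+$ satisfies~\eqref{SYS} with $u_j$ in place of $u$. By Young's Inequality, $(\LL+1/j)(W+C_j)\ge\mu$ for some $C_j>0$. By~\eqref{DAMP} and Lemma~\ref{BAS}(iii),
$$V_j\le R_{1/j}\mu_j\le W+C_j .$$
Hence $Y$, $v^m$ and $\int_0^Tu_j^m\,dt=I^{1-\alpha}V_j(T)$ are all bounded by a multiple of the weight $W+\Theta$. The second alternative in Proposition~\ref{COMP} gives $V_j\le W$ on $(0,T)$. By monotone convergence, $u:=\lim u_j$ is a solution on $(0,T_\mu)$, and $I^\alpha u^m\le W$ on $(0,T)$.
\smallskip

\emph{Step 3: minimality.} Let $\tilde u$ be any solution with datum $\mu$. We repeat the argument of Section~\ref{SU} with $S<T_\mu$, adding to the weight a solution of~\eqref{STAT} for the time $S$. Then $Y\le I^\alpha u^m$ is bounded by the weight, so Proposition~\ref{COMP} applies without~\eqref{SUB}, and $I^\alpha u^m\le I^\alpha\tilde u^m$. In particular $u$ does not depend on the sequence $\delta\to0$. Using the same sequence for two ordered data, we obtain the monotonicity in $\mu$.\hfill$\Box$

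\subsection{Proof of Theorem~\ref{DEC}}
Suppose that $U_\mu\in L^1_{\rm loc}$. The functions $W_j:=R_{1/j}(\one_{B_j}\mu)$ increase to $U_\mu$, and $\LL W_j=\one_{B_j}\mu-W_j/j$. If $\one_{B_R}\le\phi\in C_c^\infty(B_{R+1})$, then $\LL\phi\le C\one_{B_{R+2}}-\omega_R$. Testing with $\phi$, we get $\int W_j\,\omega_R\le C\int_{B_{R+2}}U_\mu$. Hence $U_\mu\in\XX$ and $\LL U_\mu=\mu$. By Theorem~\ref{EXI}, the minimal solution $u$ is global and $I^\alpha u^m\le U_\mu$.

We now use the scaling argument of B\'enilan and Crandall~\cite{BeC}. Let $\theta:=\alpha/(m-1)$. For $c\ge1$, the function $c^\theta u(x,ct)$ is the minimal solution with datum $c^\theta\mu\ge\mu$, so it lies above $u$. Therefore, for a.e. $(x,t)$,
$$U_\mu(x)\ge\frac1{\Gamma(\alpha)}\int_t^{2t}(2t-s)^{\alpha-1}u^m(x,s)\,ds\ge\frac{2^{-m\theta}\,t^\alpha}{\Gamma(1+\alpha)}\,u^m(x,t).$$
This is~\eqref{POINT}, and it implies the decay in $L^m(B_R)$.

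Conversely, let $u$ be a global solution with the stated decay. The functions $W_{u,S}$ of Lemma~\ref{AVE} are then bounded in $L^1(B_R)$ as $S\to+\infty$. With $\lambda:=(C_\star S^{-\alpha})^{1/m}$ we have $(\LL+\lambda)(W_{u,S}+1)\ge\mu$, so $R_\lambda\mu\le W_{u,S}+1$. Sending $S\to+\infty$, we conclude that $U_\mu\in L^1_{\rm loc}$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{NON}}
As for the self-similar solutions in~\cite{GPV}, we reduce the problem to a Volterra equation for the profile. Let
$$\theta:=\frac\alpha{m-1},\qquad b:=1-\alpha-\theta=\frac{m(1-\alpha)-1}{m-1} .$$
Our assumption on $m$ says exactly that $b\ge0$. In particular $\theta<1$. For $r,\xi>0$ we define
$$\mathcal K(r):=\frac{(1-e^{-r})^{-\alpha}\,e^{-(1-\theta)r}}{\Gamma(1-\alpha)},\qquad\mathcal H(\xi):=\int_0^\xi\big(1+b(\xi-r)\big)\mathcal K(r)\,dr .$$
Then $\mathcal K\in L^1(0,+\infty)$. Since $b\ge0$, we have $0<\mathcal H(\xi)\le C(1+\xi)$ for all $\xi>0$, and $\mathcal H(\xi)\ge c\,\xi^{1-\alpha}$ for $\xi\le1$. We look for a solution of
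\begin{equation}\label{VOL}
F^m(\xi)=(\mathcal H*F)(\xi):=\int_0^\xi\mathcal H(r)F(\xi-r)\,dr,\qquad\xi\ge0 .
\end{equation}

The map $\mathcal TF:=(\mathcal H*F)^{1/m}$ preserves order, and it sends nonnegative nondecreasing functions into functions of the same kind. Let
$$p:=\frac{2-\alpha}{m-1},\qquad\underline F(\xi):=\e\min\{\xi,1\}^p,\qquad\overline F(\xi):=M(1+\xi)^{\frac2{m-1}} .$$
Since $p+2-\alpha=mp$, we have $\mathcal H*\underline F\ge c\,\e\min\{\xi,1\}^{mp}\ge\underline F^m$ for small $\e$. Also $\mathcal H*\overline F\le CM(1+\xi)^{2m/(m-1)}\le\overline F^m$ for large $M$. So the iterates $\mathcal T^j\underline F$ increase to a nondecreasing solution $F$ of~\eqref{VOL}, with $\underline F\le F\le\overline F$. By~\eqref{VOL}, $F$ is continuous and $F(0)=0$. We extend it by zero to $\xi<0$.

The function $A:=\mathcal K*F$ is locally absolutely continuous in $\R$, because $F$ is monotone. By~\eqref{VOL}, $F^m\in C^1(\R)$ and
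$$(F^m)''=A'+bA .$$
Let $u$ be as in~\eqref{WAVE} and $\xi:=x_1+\log t$. Since $u=0$ for $t\le e^{-x_1}$, both $u$ and $\nabla u^m$ are continuous up to $t=0$, and $u(\cdot,0)=0$. The substitution $s=te^{-r}$ gives
$$I^{1-\alpha}u(x,t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}s^{-\theta}F(x_1+\log s)\,ds=t^bA(\xi).$$
As $b-1=-m\theta$, we conclude that
$$\partial_t^\alpha u=t^{b-1}(A'+bA)(\xi)=t^{-m\theta}(F^m)''(\xi)=\Delta u^m$$
in $L^1_{\rm loc}(\R^n\times[0,+\infty))$. Applying $I^\alpha$, we obtain~\eqref{DEF} with $\mu=0$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{LAP}}
The last claim follows from Theorems~\ref{UNIQ} and~\ref{NON}. By Theorem~\ref{EXI}, it remains to show that $T_\mu$ is comparable to $\ell(\mu)^{-(m-1)/\alpha}$. Multiplying $W$ and $\mu$ by $k(T)^{-1/(m-1)}$ turns~\eqref{STAT} into
\begin{equation}\label{NOR}
0\le W\in L^1_{\rm loc}(\R^n),\qquad-\Delta W+W^{1/m}\ge\mu .
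\end{equation}
So it suffices to prove that~\eqref{NOR} forces $\ell(\mu)\le C$, and that it is solvable when $\ell(\mu)<c_0$, for positive constants depending only on $n$ and $m$. Let $d:=2m/(m-1)$, so that $d/m=d-2=2/(m-1)$.

Assume~\eqref{NOR}. By Jensen's Inequality we can mollify $W$ and $\mu$, which does not change $\ell(\mu)$. Let $w(r)$ be the mean of $W$ on $\partial B_r$, and $M(r):=\max_{[0,r]}w$. By the Divergence Theorem and Jensen's Inequality,
$$w'(r)\le\frac rn\,M^{1/m}(r)-\frac{\mu(B_r)}{|\partial B_r|} .$$
Dropping the last term, we get $M(r)\le w(0)+r^2M^{1/m}(r)$, whence $M(r)\le2w(0)+Cr^d$. Keeping it, we get
$$0\le w(2r)\le w(0)+2r^2M^{1/m}(2r)-c\,r^{2-n}\mu(B_r).$$
Dividing by $r^d$ and sending $r\to+\infty$, we find $\ell(\mu)\le C$.

Conversely, if $\ell(\mu)<c_0$, there is $R_0>0$ such that $\mu(B_R)\le c_0R^{n+d-2}$ for $R\ge R_0$. For a small $\e=\e(n,m)$, the function $W_0:=\e(R_0^2+|x|^2)^{d/2}$ satisfies
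$$-\Delta W_0+W_0^{1/m}\ge c_1(R_0+|x|)^{d-2},\qquad c_1=c_1(n,m)>0 .$$
For $y\in\R^n$, let $B^y$ be the ball with center $y$ and radius $(R_0+|y|)/2$. Let $\Gamma_y$ be the Newtonian potential of $\delta_y-|B^y|^{-1}\one_{B^y}$. By the mean value property, $\Gamma_y\ge0$ and $\Gamma_y=0$ outside $B^y$. If $x\in B^y$, then $|y|<2(R_0+|x|)$ and the radius of $B^y$ is at least $(R_0+|x|)/3$. Hence $W_1:=\int\Gamma_y\,d\mu(y)$ is nonnegative and locally integrable, and
$$-\Delta W_1\ge\mu-C(R_0+|x|)^{-n}\mu\big(B_{2(R_0+|x|)}\big)\ge\mu-Cc_0(R_0+|x|)^{d-2} .$$
If $Cc_0\le c_1$, then $W:=W_0+W_1$ solves~\eqref{NOR}.\hfill$\Box$

\end{document}
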